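# Gradient comparison under a Ricci lower bound: a short proof and the exact hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem (Theorem A) of Espinar, González-Ibáñez and Marín [EGM] bounds the gradient of a solution of $\Delta u+f(u)=0$ by that of a radial model, with rigidity in the equality case. We show that it is false as printed, already in the Euclidean plane. We then give a short proof of the estimate and its rigidity for exactly those models for which the estimate is true. Every boundary slope attained by a model is attained by one of these, and the hypothesis $f'\ge nk$ is not needed. The proof is one application of Bochner's formula followed by a connectedness argument.

## 1. Introduction

### Setting

Let $(\mathcal M^n,g)$ be complete, with $n\ge2$ and $\operatorname{Ric}\ge(n-1)k\,g$. Let $\Omega$ be a bounded $C^2$ domain, and let $u\in C^2(\Omega)\cap C^1(\overline\Omega)$ solve
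$$
\Delta u+f(u)=0\ \text{ and }\ u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1}
$$
Put $M=\max u$. Let $\mathcal U$ be a component of $\Omega\setminus\{u=M\}$, and put $\Gamma=\partial\Omega\cap\overline{\mathcal U}$. We assume only that **$f$ is Lipschitz on $[0,M]$ and positive on $(0,M]$**. Both properties follow from the "$k$-admissibility" assumed in [EGM].

Let $s_k''+ks_k=0$, $s_k(0)=0$, $s_k'(0)=1$, and $\cot_k=s_k'/s_k$. For $\kappa\in\mathbb R$, the *profile* $V=V_\kappa$ is defined for $r\ge0$ by
$$
V''+(n-1)cV'+f(V)=0,\qquad c'+c^2+k=0, \tag{2}
$$
$$
V(0)=M,\qquad V'(0)=0,\qquad c(0)=\kappa .
$$
For $\kappa=\infty$ we take $c=\cot_k$. Profiles decrease strictly and take every value in $(0,M]$; see §2.1. We write:

- $P_\kappa(t)$ for the value of $|V_\kappa'|$ where $V_\kappa=t$;
- $T(\kappa)=P_\kappa(0)$ for the *boundary slope*, with $T(\kappa)=0$ if $V_\kappa$ never vanishes.

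A *model* is a monotone branch of a radial solution $U$ of (1), with maximum $M$, on a ball or annulus in the space form $\mathbb M^n(k)$. If the maximum is at radius $R$, the *outer* branch $U(R+r)$ is the profile with $\kappa=\cot_kR$. The *inner* branch $U(R-r)$ is the profile with $\kappa=-\cot_kR$.

In the language of [EGM], a model $V_{\bar\kappa}$ gives a *comparison pair* if
$$
|\nabla u|\le T(\bar\kappa)\quad\text{on }\Gamma. \tag{3}
$$
Their inequality $W\le\overline W$ reads
$$
|\nabla u|\le P_{\bar\kappa}(u)\quad\text{in }\mathcal U. \tag{4}
$$

### Previous results

Agostiniani, Borghini and Mazzieri [ABM] proved estimate (4) for constant $f$ in $\mathbb R^2$, and with Bernardini [ABBM] in $\mathbb R^n$. On $\mathbb S^2$, Espinar and Marín treated $f(t)=2t$ in [EM1]. In [EM2] they treated $f\equiv1$ and nonlinearities with $f\ge tf'$ and $f'\ge2$.

Theorem A of [EGM] asserts that (3) implies (4) for every model, provided $f\in C^1$ is $k$-admissible and $f'\ge nk$. It also asserts that equality at one point forces a warped product. The argument, which follows [ABM], has four parts:

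1. a differential inequality for $W-\overline W$ multiplied by a singular weight;
2. a case analysis of the sign of a coefficient $\mu$ in that inequality;
3. control of the weighted function at the maximum set;
4. Brinkmann's theorem.

I know of no other proof.

### Results

Theorem A cannot be proved as printed (Theorem 3). The condition it needs is
$$
T(\kappa)>T(\bar\kappa)\quad\text{for all }\kappa<\bar\kappa. \tag{$*$}
$$

**Theorem 1.** *Let $\bar\kappa\in(-\infty,\infty]$ satisfy $T(\bar\kappa)>0$ and $(*)$. Then (3) implies (4).*

*If moreover equality holds in (4) at one point, then $\operatorname{Ric}(\nabla u,\nabla u)=(n-1)k|\nabla u|^2$ in $\mathcal U$, $\Gamma$ is connected, and*
$$
(\mathcal U,g,u)\cong\Big((0,\ell)\times\Gamma,\ \ dr^2+\frac{s(r)^2}{s(\ell)^2}\,g|_\Gamma,\ \ V_{\bar\kappa}(r)\Big).
$$
*Here $\ell$ is the zero of $V_{\bar\kappa}$, and $s'/s=c$.*

For a model, $s(r)=s_k(R\pm r)$. So this is the rigidity statement of [EGM], with the fibre scaled so that $r=\ell$ carries the metric of $\Gamma$.

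**Theorem 2.** *Let $V_{\bar\kappa}$ be a model.*

1. *If $(*)$ fails, there is a radial solution on an annulus in $\mathbb M^n(k)$ for which (3) holds and (4) fails.*
2. *Among the models with boundary slope $T(\bar\kappa)$, exactly one satisfies $(*)$, namely the one with least $\kappa$.*
3. *Condition $(*)$ holds in each of the following cases.*
   - *(a) $f(t)/t$ is nonincreasing on $(0,M]$.*
   - *(b) The model is inner, and either $k\le0$ or $R\le\pi/(2\sqrt k)$.*
   - *(c) $f\in C^1$, and the coefficient $\mu$ of [EGM], recalled in (9), is nonnegative along the model.*

**Theorem 3.** *For $n=2$ and $k=0$, there is a smooth, positive, nondecreasing, $0$-admissible $f$ for which (3) does not imply (4). The domain can be an annulus in $\mathbb R^2$. It can also be a disc, with equality in (3).*

By Theorem 2(1), Theorem 1 contains Theorem A for every model for which Theorem A is true. By Theorem 2(2), the correction is only a rule for choosing among models with the same boundary slope. Case (a) covers the nonlinearities of [ABM, ABBM, EM1, EM2] listed above. Case (c) is the sign condition on which the argument of [EGM] depends.

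The whole proof of Theorem 1 is in §2. It uses none of the four parts listed above, and it treats all $k$ and both branches at once. The main idea is to compare $u$ with solutions of (2) that leave height $M$ with *nonzero* slope. These cannot be touched on the maximum set, so no weight is needed. The strong maximum principle is used only at the value zero, so no coefficient needs a sign.

**Credit.** Gradient comparison with one-dimensional solutions goes back to Kröger [K] and Bakry–Qian [BQ]. Continuation from solutions of large slope was used on closed manifolds by Andrews and Xiong [AX, §5], through two-point functions. Sun [S] proves a related comparison for entire solutions. The function $\psi$ below is the pseudo-radial function of [ABM]. Lemma 4 is a curved analogue of the equality case of Modica's estimate [CGS]. No result of these papers is used.

## 2. Proof of Theorem 1

### 2.1. Profiles

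Extend $f$ by constants outside $[0,M]$, so that it is bounded, Lipschitz and nonnegative. For $\kappa\in\mathbb R$ and $b\ge0$, define $V_{\kappa,b}$, $P_{\kappa,b}$ and $T(\kappa,b)$ as before, but with $V'(0)=-b$. We call these profiles too.

Write $p=-V'$ and $c=s'/s$, where $s''+ks=0$ and $s>0$. Then
$$
(s^{n-1}p)'=s^{n-1}f(V). \tag{5}
$$
So $V$ exists as long as $s>0$, and $p>0$ for $r>0$.

If $s$ has a positive zero, then $V$ vanishes before it, because $s^{1-n}$ is not integrable there. Otherwise $k\le0$ and $c$ is bounded at infinity. Then $p'=f(V)-(n-1)cp$ prevents $V$ from having a positive limit. In both cases $V$ takes every value in $(0,M]$.

Since $V'\neq0$, continuous dependence on initial data makes $P_{\kappa,b}(t)$ jointly continuous for $0<t<M$. This extends to $t=M$ where $b>0$, and to $t=0$ on the open set where $T>0$.

Finally, $P_\kappa(t)\to P_\infty(t)$ as $\kappa\to\infty$, for $0<t<M$. Indeed, for $b=0$, equation (5) gives
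$$
p(r)=\int_0^r\Big(\frac{s(x)}{s(r)}\Big)^{n-1}f(V(x))\,dx,\qquad s=s_k+\kappa^{-1}s_k' .
$$
The kernels converge boundedly as $\kappa\to\infty$, so Gronwall's inequality gives local $C^1$ convergence.

### 2.2. Touching is rigid

**Lemma 4.** *Let $V$ be a profile with slope function $P$, and put $\psi=V^{-1}\circ u$. Suppose $|\nabla u|\le P(u)$ in $\mathcal U$, with equality at one point. Then, throughout $\mathcal U$,*
$$
|\nabla\psi|=1,\qquad \nabla^2\psi=c(\psi)\,(g-d\psi\otimes d\psi),\qquad \operatorname{Ric}(\nabla\psi,\nabla\psi)=(n-1)k .
$$

*Proof.* Since $|\nabla\psi|=|\nabla u|/P(u)$, the function $h=1-|\nabla\psi|^2$ is nonnegative and has a zero. Below, $c$, $V$ and their derivatives are evaluated at $\psi$.

The chain rule gives $\Delta u=V'\Delta\psi+V''|\nabla\psi|^2$. Equations (1) and (2) give $\Delta u=V''+(n-1)cV'$. Hence
$$
\Delta\psi=(n-1)c+\frac{V''}{V'}\,h. \tag{6}
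$$
Since $f$ is Lipschitz, $u$ and $\psi$ lie in $W^{3,q}_{\rm loc}$ for all $q<\infty$. The following computation therefore holds almost everywhere.

Write $A\approx B$ if locally $|A-B|\le C(h+|\nabla h|)$. Put $E=\nabla^2\psi-c\,(g-d\psi\otimes d\psi)$. From (6) and $\nabla^2\psi(\nabla\psi,\cdot)=-\frac12dh$ we get
$$
|E|^2\approx|\nabla^2\psi|^2-2c\,\Delta\psi+(n-1)c^2\approx|\nabla^2\psi|^2-(n-1)c^2,
$$
$$
\langle\nabla\Delta\psi,\nabla\psi\rangle\approx(n-1)c'=-(n-1)(c^2+k).
$$
Bochner's formula now gives
$$
-\tfrac12\Delta h\approx|E|^2+\big[\operatorname{Ric}(\nabla\psi,\nabla\psi)-(n-1)k|\nabla\psi|^2\big]. \tag{7}
$$
Both terms on the right are nonnegative, so locally $\Delta h\le C(h+|\nabla h|)$.

By the strong maximum principle [GT, Theorem 9.6], a nonnegative $W^{2,n}_{\rm loc}$ solution of this inequality on a connected open set is either positive or identically zero. So $h\equiv0$, and both terms on the right of (7) vanish. ∎

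### 2.3. The estimate

Define
$$
G=\{(\kappa,b):\ b>0,\ T(\kappa,b)>T(\bar\kappa)\},\qquad
m(\kappa,b)=\max_{\overline{\mathcal U}}\frac{|\nabla u|}{P_{\kappa,b}(u)} .
$$
The function $m$ is continuous on $G$.

**Step 1: $m$ never equals $1$ on $G$.** At each point of $\partial\mathcal U$, either $u=M$ and $\nabla u=0$, or $u=0$ and (3) holds. In both cases the quotient is less than $1$. So if $m=1$, the maximum is attained in $\mathcal U$. By Lemma 4 the quotient is then identically $1$. This contradicts its values on the nonempty set $\partial\mathcal U$.

**Step 2: a path in $G$.** Fix a real $\kappa_1<\bar\kappa$, and choose
$$
\kappa_2<\min\{\kappa_1,\ -\sqrt{|k|},\ -T(\bar\kappa)/M\}.
$$
The solution $c$ starting at $\kappa_2$ is decreasing. So $p'\ge|\kappa_2|\,p=-|\kappa_2|\,V'$, and
$$
P_{\kappa_2,b}(t)\ge b+|\kappa_2|(M-t). \tag{8}
$$
Thus the ray $\{\kappa_2\}\times(0,\infty)$ lies in $G$, and $m<1$ on it for large $b$.

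By $(*)$ and compactness, the segment $[\kappa_2,\kappa_1]\times\{b\}$ lies in $G$ for all small $b>0$. The ray and the segment form a connected set, so Step 1 gives $m(\kappa_1,b)<1$. Letting $b\downarrow0$ and then $\kappa_1\uparrow\bar\kappa$ proves (4).

### 2.4. Equality

Apply Lemma 4 to $V_{\bar\kappa}$. It gives the Ricci identity and $|\nabla\psi|=1$. By (6), $\psi$ is smooth. The map $\psi:\mathcal U\to(0,\ell)$ is proper, because $u\in\{0,M\}$ on $\partial\mathcal U$.

The flow of $\nabla\psi$ therefore identifies $\mathcal U$ with $(0,\ell)\times\Sigma$, where $\Sigma$ is a compact connected level set. In these coordinates $\psi=r$ and $g=dr^2+g_r$. The Hessian identity reads $\partial_rg_r=2c\,g_r$. Hence $g_r=(s(r)/s(\ell))^2\gamma$ for a fixed metric $\gamma$ on $\Sigma$.

The flow lines are unit-speed geodesics, so they extend to $r=\ell$. The endpoint map $\Sigma\to\Gamma$ pulls $g$ back to $\gamma$, and it is onto by compactness. It is injective, because the endpoint determines the final velocity $\nabla u/V_{\bar\kappa}'(\ell)$. So $(\Sigma,\gamma)\cong(\Gamma,g|_\Gamma)$. This proves Theorem 1. ∎

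## 3. The condition $(*)$: proof of Theorem 2

This section concerns only the ODE, with $b=0$. A bar marks quantities belonging to the model $\bar V=V_{\bar\kappa}$, whose zero is $\ell$. A dot denotes differentiation with respect to the *depth* $\sigma=M-V$, for which $d\sigma=p\,dr$.

**Lemma 5.** *Let $\kappa<\bar\kappa$. Then $P_\kappa(t)>P_{\bar\kappa}(t)$ for $t<M$ close to $M$.*

*If $T(\kappa)\le T(\bar\kappa)$, there are $0<a<r_1<\ell$ such that $\kappa=\bar c(a)$. The translate $Y(r)=V_\kappa(r-a)$ then solves the same equation as $\bar V$, and*
$$
Y>\bar V\ \text{ on }[a,r_1),\qquad Y(r_1)=\bar V(r_1),\qquad |Y'(r_1)|>|\bar V'(r_1)| .
$$

*Proof.* Compare the two profiles at equal depth. Since $\frac{d}{d\sigma}p^2=2f-2(n-1)cp$, the difference $z=p^2-\bar p^2$ satisfies
$$
\dot z+\frac{2(n-1)c}{p+\bar p}\,z=2(n-1)(\bar c-c)\,\bar p,\qquad z(0)=0 .
$$
The coefficient of $z$ is integrable at $0$, because $d\sigma/p=dr$. So $z>0$ on $(0,\sigma_1]$ whenever $c<\bar c$ on $(0,\sigma_1)$. This proves the first claim.

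If $c<\bar c$ on all of $(0,M)$, then $V_\kappa$ vanishes at $r=\int_0^M d\sigma/p<\ell$, and $z(M)>0$. That is, $T(\kappa)>T(\bar\kappa)$.

Otherwise, let $\sigma_1<M$ be the first depth at which $c=\bar c$. Say $\bar V$ reaches it at $r_1$ and $V_\kappa$ reaches it at $r_1-a$. Since $p>\bar p$ on $(0,\sigma_1]$, we get $a>0$ and the three displayed relations. Uniqueness for $c'+c^2+k=0$ gives $c(r-a)=\bar c(r)$. ∎

### Part 3: sufficient conditions

For (a) and (b), suppose $(*)$ fails, and take $Y$ from Lemma 5. With $\rho=\bar s^{\,n-1}$, both $Y$ and $\bar V$ solve $(\rho y')'=-\rho f(y)$.

**(a)** The Wronskian $D=\rho(\bar VY'-Y\bar V')$ has $D(a)>0>D(r_1)$. But on $[a,r_1]$,
$$
D'=\rho\,\bar VY\Big(\frac{f(\bar V)}{\bar V}-\frac{f(Y)}Y\Big)\ge0,
$$
a contradiction.

**(b)** Here $\rho$ is nonincreasing. For both $y=Y$ and $y=\bar V$,
$$
(\rho y')^2(r_1)=2\int_{\bar V(r_1)}^M\rho\big(y^{-1}(t)\big)^2f(t)\,dt .
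$$
Since $Y^{-1}\ge\bar V^{-1}$ on this range, we get $|Y'(r_1)|\le|\bar V'(r_1)|$, a contradiction.

**(c)** Along any profile, put
$$
w=p^2,\qquad\lambda=\frac{f-ncp}{w},\qquad\mu=f'-nk+\frac{n+2}{n}f\lambda . \tag{9}
$$
With $\alpha=2(n-1)/n$, system (2) becomes
$$
\dot w=\frac2nf+\alpha\lambda w,\qquad \dot\lambda=-\frac\mu w-\frac{n-2}n\lambda^2 .
$$
For $\kappa<\bar\kappa$, the differences $z=w-\bar w$ and $\eta=\lambda-\bar\lambda$ therefore satisfy
$$
\dot z=\alpha\lambda z+\alpha\bar w\eta,\qquad
\dot\eta=\frac{\bar\mu}{w\bar w}\,z-\Big(\frac{n+2}{n}\frac fw+\frac{n-2}n(\lambda+\bar\lambda)\Big)\eta .
$$
Near $\sigma=0$ we have $0<z<w=O(\sigma)$ and $\lambda\sim1/(2\sigma)$. If $\eta\le0$ near $0$, then $z/\sigma^\theta$ is nonincreasing there for any fixed $\theta\in(\alpha/2,1)$. This is impossible, since it is positive and tends to $0$ as $\sigma\downarrow0$.

So $z$ and $\eta$ are both positive at some depth. The off-diagonal coefficients are nonnegative, so both stay positive. As in Lemma 5, $V_\kappa$ then vanishes and $z(M)>0$. This is $(*)$.

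### Parts 1 and 2: necessity and selection

We first check that $T$ is continuous on $\mathbb R$. By §2.1, only a point $\kappa$ where $V_\kappa$ never vanishes needs attention. There $k\le0$, and $c$ is positive somewhere, since otherwise $p$ would increase.

Once $c$ is positive it stays positive, and from then on the energy $\frac12p^2+\int_0^Vf$ decreases. It tends to $0$, because $V\to0$ and $p$ is integrable. Nearby profiles thus have small energy at a fixed large $r$, and hence small boundary slope. This proves continuity. Also, by (8), $T(\kappa)\to\infty$ as $\kappa\to-\infty$.

Clearly at most one $\kappa$ with a given boundary slope satisfies $(*)$, and it is the least one. So we may assume that $(*)$ fails for $\bar\kappa$. Put
$$
\kappa_*=\min\{\kappa\in\mathbb R:\ T(\kappa)\le T(\bar\kappa)\}<\bar\kappa .
$$
Then $T(\kappa_*)=T(\bar\kappa)$, and $\kappa_*$ satisfies $(*)$.

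By Lemma 5, $\kappa_*=\pm\cot_k(R\pm a)$. So $V_{\kappa_*}$ is one branch of a radial solution in $\mathbb M^n(k)$ with its maximum at radius $R\pm a>0$. The other branch also vanishes, by §2.1, because it runs towards a zero of $s_k$. For $k>0$ this is automatic. For $k\le0$, case (b) shows that $\bar V$ is outer; hence $V_{\kappa_*}$ is outer and the other branch is inner.

We have obtained a solution of (1) on an annulus. So $V_{\kappa_*}$ is a model, which proves part 2. On the half of the annulus described by $V_{\kappa_*}$, (3) holds with equality. By Lemma 5, (4) fails near the maximum set. This proves part 1. ∎

## 4. The counterexample: proof of Theorem 3

Let $n=2$, $k=0$ and $\varepsilon=1/10$. Let $\phi$ be smooth and nondecreasing, with $\phi=\varepsilon$ on $(-\infty,-2]$ and $\phi=1$ on $[-1,\infty)$. In this section $r=|x|$. Let $y_R$ solve
$$
(ry')'=-r\phi(y),\qquad y(R)=y'(R)=0 .
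$$
For $r>R$ put $p=-y'$ and $\sigma=-y$. Once $\sigma\ge2$,
$$
p=\frac{\varepsilon r}2+\frac{A_R}r,\qquad
A_R=\int_R^\infty r\,\big(\phi(y_R)-\varepsilon\big)\,dr-\frac{\varepsilon R^2}2 .
$$
Integration gives $\sigma=\varepsilon r^2/4+A_R\log r+O(1)$. Hence, as $\sigma\to\infty$,
$$
p^2=\frac{\varepsilon^2r^2}4+O(1)=\varepsilon\sigma-\frac{\varepsilon A_R}2\log\sigma+O(1). \tag{10}
$$
So at large depth, the solution with the larger $A_R$ has both the smaller $p$ and the smaller $r$. We compare $R=0$ with $R=10$.

- **$R=0$.** On $[0,2]$ we have $y_0=-r^2/4$. Afterwards $rp\ge2$, so $y_0\le-1-2\log(r/2)$. Thus $y_0\le-2$ for $r\ge2\sqrt e$, and $0<A_0\le\frac9{10}\cdot2e<5$.
- **$R=10$.** Since $p'\le1$, we have $y_{10}\ge-1$ on $[10,10+\sqrt2]$. Thus $A_{10}\ge\frac9{10}(10\sqrt2+1)-5>8$.

**The annulus.** By (10), we can choose $M>2$ so that $p_{10}<p_0$ at depth $M$. Put $f(t)=\phi(t-M)$. This $f$ is smooth, satisfies $f'\ge0=nk$, and lies between two positive constants. By (5), every radial branch decreases strictly to a zero, so $f$ is $0$-admissible.

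Let $u=M+y_{10}(|x|)$ on the annulus where this function is positive, and let $\mathcal U$ be the outer half. The model $M+y_0$ satisfies (3). But $p_0^2=\sigma$ for small $\sigma$, whereas $p_{10}^2\sim2\sigma$. So (4) fails near $|x|=10$.

**The disc.** By (10), there is a depth $L>2$ at which $y_0$ has both the larger $p$ and the larger $r$. Modify $\phi$ on $(-\infty,-L]$, keeping it smooth and nondecreasing, so that it equals a small $\delta>0$ on $(-\infty,-L-\delta]$.

Then (10) holds with $\delta$ in place of $\varepsilon$, and with the new constants
$$
A_R'=\big(rp-\delta r^2/2\big)\big|_{\sigma=L+\delta}.
$$
As $\delta\to0$, these tend to $(rp)|_{\sigma=L}$. So $A_0'>A_{10}'$ for small $\delta$, and then $p_0<p_{10}$ at large depth. Hence $p_0=p_{10}$ at some depth $M>L$.

Take $f(t)=\phi(t-M)$ again. The disc solution $u=M+y_0(|x|)$ has exactly the boundary slope of the outer model $M+y_{10}$. Yet (4) fails at depth $L$. ∎

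**Where the original argument fails.** The lemma in Appendix B of [EGM] claims that $f'\ge nk$ implies $\mu\ge0$. In the last display of its proof, the integral from $\bar T$ to $a$ has the opposite sign to the one in the preceding formula for $\bar V''$. For the model $M+y_0$ in the annulus example, at depths greater than $2$,
$$
\mu=-\frac{4\varepsilon A_0}{r^2p^2}<0 .
$$
Theorems B and C of [EGM] are deduced from Theorem A, so their proofs also require $(*)$. We do not otherwise examine them.
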